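\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\loc}{\mathsf{loc}}
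\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sees}{\rightsquigarrow}

\begin{document}
\title[Telescope conjecture for $U(\fsl_2)$]{Telescope conjecture and thick subcategories\\ for the enveloping algebra of $\fsl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the enveloping algebra of $\fsl_2$ over a field of characteristic zero, or its quantization at a parameter which is not a root of unity. We prove the telescope conjecture for the derived category of $U$, with coefficients in any commutative noetherian algebra. We also classify the thick subcategories of perfect complexes over each central reduction of $U$, in terms of wide subcategories of modules and powers of a spherical twist.
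\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A set of perfect complexes over a ring $A$ always generates a smashing subcategory of the derived category $\cD(A)$. The telescope conjecture for $A$ asserts that there are no other smashing subcategories. When it holds, the recollements of $\cD(A)$ are indexed by the thick subcategories of perfect complexes, and the next problem is to list these.

Neeman \cite{NeeTC} proved the conjecture for commutative noetherian rings. His theorem was carried over to certain algebras which are finite over their centre, such as Azumaya algebras \cite{Ant} and path algebras of Dynkin quivers \cite{AS}. In a different direction, Krause and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS} proved it for hereditary rings, where thick subcategories correspond to wide subcategories of modules \cite{Bru}. It fails for some commutative rings \cite{KelTC,BS} and, by recent work of Frolov \cite{Fro}, even for some smooth and proper categories.

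Enveloping algebras of semisimple Lie algebras are covered by neither line of work, and to our knowledge the conjecture has been open even for $U(\fsl_2)$. This ring has global dimension three and is not finite over its centre. By Stafford's theorem \cite{Sta}, its central reductions are hereditary at non-integral weights, but have global dimension two at regular integral weights and infinite global dimension at the singular weight. In the last two cases a complex need not be the sum of its cohomology modules, so the method of \cite{KS} does not apply.

We settle the conjecture for $U(\fsl_2)$ and for its quantization. Let $k$ be a field of characteristic zero, and let $U$ be either $U(\fsl_2)$ or $U_q(\fsl_2)$, with $q\in k^\times$ not a root of unity. Let $c\in U$ be the Casimir element, and put $U_\gamma=U/(c-\gamma)$ for $\gamma\in k$.

\begin{mainthm}[Theorem \ref{Main}]\label{ThmA}
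The telescope conjecture holds for:
\begin{enumerate}
\item The algebra $R\otimes_kU$, for every commutative noetherian $k$-algebra $R$;
\item The algebra $U_\gamma$, for every $\gamma\in k$.
\end{enumerate}
\end{mainthm}

\noindent Taking $R=k[z]$ gives the conjecture for $U(\mathfrak{gl}_2)$. By Beilinson--Bernstein localization \cite{BB}, part (2) gives it for $D$-modules on the projective line.

The main work is in global dimension two. There $U_\gamma$ has a unique finite-dimensional simple module $L$, which is $2$-spherical and so defines an autoequivalence $T$, its spherical twist \cite{ST}. We prove a dichotomy for a smashing subcategory. Either some power of $T$ makes it closed under taking cohomology, or it splits into a part generated by $L$ and a part coming from the endomorphism ring of a projective module orthogonal to $L$. The singular reductions are such endomorphism rings, so they are treated along the way. The same dichotomy gives a classification.

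\begin{mainthm}[Theorem \ref{Class}]\label{ThmB}
Let $k$ be algebraically closed and $\gamma\in k$. For a wide subcategory $\cW$ of $\mods(U_\gamma)$, let $\cD^b_\cW$ consist of the bounded complexes with cohomology in $\cW$.
\begin{enumerate}
\item If $U_\gamma$ has no finite-dimensional simple module, then $\cW\mapsto\cD^b_\cW\cap\per(U_\gamma)$ is a lattice isomorphism $\mathrm{Wide}(U_\gamma)\to\mathrm{Thick}(U_\gamma)$.
\item Otherwise, each thick subcategory of $\per(U_\gamma)$ occurs exactly once in the following list:
\begin{enumerate}
\item $\cD^b_\cW$, where $L\in\cW$ and $\Ext^1(\cW,L)\neq0$;
\item $T^n\cD^b_\cW$, where $n\in\bZ$, $\Hom(\cW,L)=0$ and $\Ext^1(\cW,L)\neq0$;
\item $\cD^b_\cW\cap L^\perp$ and $(\cD^b_\cW\cap L^\perp)\oplus\thick\langle L\rangle$, where $L\in\cW$.
\end{enumerate}
\item A thick subcategory of $\per(U)$ is determined by its fibres over $\Spec k[c]$. Those with zero generic fibre form a lattice isomorphic to $\prod_{\gamma\in k}\mathrm{Thick}(U_\gamma)$.
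\end{enumerate}
\end{mainthm}

\noindent For the hereditary reductions, part (1) is Br\"uning's theorem \cite{Bru}. The closest precedent for (2) is Broomhead's classification for derived discrete algebras \cite{Bro}, which covers the principal block of category $\mathcal O$ for $\fsl_2$. Here all finitely generated modules are allowed. We do not treat Lie algebras of higher rank or fields of positive characteristic.

\subsection*{Structure of the paper}
\textbf{Section \ref{Prelim}} collects facts on smashing subcategories and gives a criterion for one to be generated by finitely generated modules. \textbf{Section \ref{Sph}} introduces algebras which are hereditary away from a spherical module, and studies the effect of the twist on cohomology. \textbf{Section \ref{Dim2}} proves the conjecture and the classification for all such algebras. \textbf{Section \ref{MainRes}} passes from the central reductions to $U$ and proves Theorems \ref{ThmA} and \ref{ThmB}. \textbf{Appendix \ref{App}} checks that the central reductions satisfy our hypotheses.

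\subsection*{Notation and conventions}
Modules are left modules unless stated otherwise. We write $\mods(A)$ for the finitely generated modules and $\per(A)$ for the perfect complexes. A subcategory of $\mods(A)$ is \textit{wide} if it is closed under kernels, cokernels and extensions. The wide subcategories of $\mods(A)$ and the thick subcategories of $\per(A)$ form lattices $\mathrm{Wide}(A)$ and $\mathrm{Thick}(A)$. A class $\cC\subseteq\cD(A)$ generates a thick subcategory $\thick\langle\cC\rangle$ and a localizing subcategory $\loc\langle\cC\rangle$. We put
\[\cC^\perp=\{X\mid\RHom(\cC,X)=0\},\qquad H^\bullet X=\bigoplus_iH^iX,\qquad X^*=\Hom_k(X,k).\]
Undecorated $\otimes$, $\Hom$, $\Ext$ and $\Tor$ are over $A$.

\section{Preliminaries}\label{Prelim}
\subsection{Smashing subcategories}
A localizing subcategory $\cS\subseteq\cD(A)$ is \textit{smashing} if its inclusion has a right adjoint and $\cS^\perp$ is closed under coproducts. We call it \textit{compactly generated} if $\cS=\loc\langle\cC\rangle$ for some $\cC\subseteq\per(A)$. In the latter case the following hold, by \cite[Section 2]{NeeK} and \cite[Theorem 2.1]{NeeG}:
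\begin{itemize}
\item[(N1)] $\cS$ is smashing and $\cS\cap\per(A)=\thick\langle\cC\rangle$;
\item[(N2)] Any morphism from a perfect complex to an object of $\cS$ factors through an object of $\thick\langle\cC\rangle$;
\item[(N3)] The localization $\cD(A)\to\cS^\perp$ preserves compactness, and if $X$ is compact in $\cS^\perp$, then $X\oplus X[1]$ is the image of a perfect complex.
\end{itemize}
In particular, (N3) applies to localization at a multiplicative set of central elements.

Suppose that $A$ is flat over a commutative ring $Z$. By \cite[Section 4]{NS}, the smashing subcategories of $\cD(A)$ are exactly the kernels $\cS=\ker(B\Lt-)$, where $A\to B$ is a morphism of dg $Z$-algebras such that $B\Lt B\to B$ is a quasi-isomorphism. We call $B$ the \textit{dg algebra of $\cS$}. Form the triangle of bimodules
\begin{equation}\label{GB}
G\longrightarrow A\longrightarrow B\longrightarrow G[1].
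\end{equation}
Then $G\Lt X\in\cS$ and $B\Lt X\in\cS^\perp$ for every $X$. Hence $\cS=\loc\langle G\rangle$ and $\cS^\perp=\ker(G\Lt-)$.

For arbitrary $Y\in\cD(A^\op)$ and $X\in\cD(A)$ there is a natural convergent K\"unneth spectral sequence \cite[Part III, Section 4]{KM}
\begin{equation}\label{Kun}
E^2_p=\Tor_p(H^\bullet Y,H^\bullet X)\Longrightarrow H^\bullet(Y\Lt X).
\end{equation}
If $A$ has global dimension at most two, no differential meets the column $p=1$. In that case
\begin{equation}\label{Tor1}
Y\Lt X=0\quad\text{implies}\quad\Tor_1(H^\bullet Y,H^\bullet X)=0.
\end{equation}

\begin{lem}\label{Cone}
If $X$ has bounded cohomology and $\theta\colon X\to X[2]$ is any morphism, then $\loc\langle X\rangle=\loc\langle\cone\theta\rangle$.
\begin{proof}
The homotopy colimit of $X\to X[2]\to X[4]\to\cdots$ is acyclic. Modulo $\loc\langle\cone\theta\rangle$ it is isomorphic to $X$, so $X\in\loc\langle\cone\theta\rangle$. The other inclusion is clear.
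\end{proof}
\end{lem}

\subsection{Subcategories generated by modules}
In this subsection $A$ is a left noetherian algebra over a field. The next two statements are the part of the hereditary theory of \cite{Bru,KS} that we need, in a form which does not require $A$ to be hereditary.

\begin{lem}\label{WideLem}
For $\cW\in\mathrm{Wide}(A)$ we have $\loc\langle\cW\rangle\cap\cD^b(\mods(A))=\cD^b_\cW$.
\begin{proof}
The class $\varinjlim\cW$ of direct limits of modules in $\cW$ is closed under coproducts and direct limits \cite{Len}. A morphism in it is a direct limit of morphisms in $\cW$, so it is closed under kernels and cokernels. It is also closed under extensions: by pulling back one reduces to the case where the quotient $M$ lies in $\cW$, and then $\Ext^1(M,-)$ commutes with direct limits. So the complexes with cohomology in $\varinjlim\cW$ form a localizing subcategory. A finitely generated module in $\varinjlim\cW$ is a summand of a module in $\cW$, hence lies in $\cW$. This proves one inclusion, and the other follows by truncation.
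\end{proof}
\end{lem}

\begin{prop}\label{Crit}
Let $\cS\subseteq\cD(A)$ be smashing with dg algebra $B$. Suppose that $\Tor_p(H^\bullet B,H^\bullet X)=0$ for all $p\geq2$ and $X\in\cS$. Then $\cW=\cS\cap\mods(A)$ is wide and $\cS=\loc\langle\cW\rangle$. Moreover, each cohomology module of an object of $\cS$ is a directed union of modules in $\cW$.
\begin{proof}
For $X\in\cS$ and $Y=B$, the spectral sequence \eqref{Kun} degenerates and converges to zero. Thus $\Tor_p(H^\bullet B,H^iX)=0$ for all $p$ and $i$, and so $H^iX\in\cS$. Applying this to cones, we see that the modules in $\cS$ are closed under kernels, cokernels and images, as well as extensions.

Let $M\in\cS$ be a module, and write it as the directed union of its finitely generated submodules $M_\alpha$. Then $M=H^0(G\Lt M)=\varinjlim H^0(G\Lt M_\alpha)$. So $M$ is the directed union of the images of the maps $H^0(G\Lt M_\alpha)\to M$. Such an image lies in $\cS$ and is contained in $M_\alpha$, hence lies in $\cW$. In particular $M\in\loc\langle\cW\rangle$.

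For $i\neq-1,0$ we have $H^iB\cong H^{i+1}G$, and therefore $H^0B\otimes H^iB=0$. Multiplication maps this tensor product onto $H^iB$, so $H^iB=0$. Thus $G$ is bounded, and $\cS=\loc\langle G\rangle$ is generated by the modules $H^iG$.
\end{proof}
\end{prop}

\section{Spherical modules and Twists}\label{Sph}
In this section and the next, $k$ may be any field.

\begin{defn}\label{Away}
Let $A$ be a $k$-algebra and $L$ a finite-dimensional simple module with $\End(L)=k$. We say that $A$ is \textit{hereditary away from $L$} if:
\begin{itemize}
\item[(H1)] $A$ is left and right noetherian, of global dimension two;
\item[(H2)] $\Ext^1(L,L)=0$ and $\RHom(L,A)\cong L^*[-2]$;
\item[(H3)] Every module $M$ with $\Hom(L,M)=0$ has flat dimension at most one.
\end{itemize}
\end{defn}

We fix such a pair $(A,L)$ until the end of Section \ref{Dim2}. Put $d=\dim_kL$ and $t_i(M)=\Tor_i(L^*,M)$. By (H2) and adjunction,
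\[\RHom(L,X)\cong L^*\Lt X[-2]\quad\text{and}\quad\RHom(X,L)\cong(L^*\Lt X)^*.\]
Thus $\Ext^i(L,M)\cong t_{2-i}(M)$ and $\Ext^i(M,L)\cong t_i(M)^*$. In particular $\RHom(L,L)\cong k\oplus k[-2]$, and $X\in L^\perp$ if and only if $\RHom(X,L)=0$.

Let $sM$ be the sum of the submodules of $M$ isomorphic to $L$. Since $\Ext^1(L,L)=0$, the quotient $M/sM$ has flat dimension at most one. The inclusion of $sM$ induces a natural map
\[\varepsilon_M\colon t_2(M)\cong\Hom(L,M)\cong t_0(sM)\longrightarrow t_0(M).\]

\begin{rem}
The algebra $A^\op$ is hereditary away from $L^*$. Indeed, (H2) follows by duality. For (H3), note that $\Tor_2(N,M)\cong\Tor_2(N,sM)$ is a sum of copies of $\Tor_2(N,L)\cong\Hom(L^*,N)$. So every statement below has a version for right modules, for which we use the same notation.
\end{rem}

The following is in the spirit of Mukai's lemma on rigid sheaves on K3 surfaces \cite{Muk}.

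\begin{lem}\label{Mukai}
Let $N$ be a right module and $M$ a left module with $\Tor_1(N,M)=0$. Then:
\begin{enumerate}
\item If $t_1(M)\neq0$, then $N$ has flat dimension at most one;
\item At least one of $\varepsilon_N$ and $\varepsilon_M$ is injective.
\end{enumerate}
\begin{proof}
Since $N/sN$ has flat dimension at most one, the map $\Tor_1(sN,-)\to\Tor_1(N,-)$ is injective.

\noindent(1) We get $0=\Tor_1(sN,M)\cong t_2(N)\otimes_kt_1(M)$, so $sN=0$.

\noindent(2) Consider the commutative square of connecting maps
\[\begin{array}{ccc}
\Tor_1(sN,M/sM)&\longrightarrow&sN\otimes sM\\
\big\downarrow&&\big\downarrow\\
\Tor_1(N,M/sM)&\longrightarrow&N\otimes sM.
\end{array}\]
The left and bottom maps are injective, and hence so is the diagonal. The diagonal is $\varepsilon_N\otimes_k\partial$, where $\partial\colon t_1(M/sM)\to t_0(sM)$ is the connecting map. The image of $\partial$ is $\ker\varepsilon_M$. So if $\varepsilon_M$ is not injective, then $t_1(M/sM)\neq0$, and $\varepsilon_N$ must be injective.
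\end{proof}
\end{lem}

\subsection{The twist and the contraction}
Let $I$ be the annihilator of $L$, so that $A/I\cong L\otimes_kL^*$. We realize the twist of \cite{ST} through this ideal, as is done for Calabi--Yau algebras in \cite{IR,BIRS}.

\begin{lem}\label{Tilt}
The following hold:
\begin{enumerate}
\item $T=\RHom(I,-)$ is an autoequivalence of $\cD(A)$, with inverse $I\Lt-$;
\item There is a finitely generated projective module with trace ideal $I$.
\end{enumerate}
\begin{proof}
The module $I$ has projective dimension at most one. The sequence $0\to I\to A\to A/I\to0$ gives $t_0(I)=0$ and $\dim t_1(I)=d$. It also gives, for each $X$, a triangle
\begin{equation}\label{Twist}
L\otimes_k\RHom(L,X)\longrightarrow X\longrightarrow TX\longrightarrow.
\end{equation}

\noindent(1) We have $\Ext^1(I,I)\cong\Ext^2(A/I,I)\cong t_0(I)^d=0$. Moreover $\Hom(I,I)=\Hom(I,A)=A$, because $\Hom(I,L)=0$ and $\Ext^i(L,A)=0$ for $i<2$. If $TX=0$, then $X$ is a sum of shifts of $L$ by \eqref{Twist}, and so $X=0$ because $\Ext^1(I,L)\neq0$. Thus $I$ is a tilting module whose endomorphisms are the right multiplications by $A$, and (1) follows \cite{KelDG}.

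\noindent(2) The right module $\Ext^1(I,A)\cong\Ext^2(A/I,A)\cong A/I$ is cyclic. Let $0\to A\to P\to I\to0$ represent a generator. Then $P$ has projective dimension at most one and $\Ext^1(P,A)=0$, so $P$ is projective. In the exact sequence $0\to t_1(I)\to t_0(A)\to t_0(P)\to0$ the first two terms have dimension $d$. Hence $\Hom(P,L)=0$, so the trace ideal of $P$ lies in $I$. It equals $I$ because $P$ maps onto $I$.
\end{proof}
\end{lem}

By \eqref{Twist} we have $TL\cong L[-1]$, and $TX\cong X$ for $X\in L^\perp$. On right modules $T^{-1}=-\Lt I$, and therefore
\begin{equation}\label{Pair}
T^nY\Lt T^{-n}X\cong Y\Lt X\qquad(n\in\bZ).
\end{equation}

Fix any finitely generated projective module $P$ with trace ideal $I$, and use $P^\vee=\Hom(P,A)$ in its place for right modules. We call the noetherian algebra $\bar A=\End(P)^\op$ a \textit{contraction} of $A$. The functor $j=\Hom(P,-)\colon\cD(A)\to\cD(\bar A)$ has the fully faithful left adjoint $j_!=P\Lt_{\bar A}-$, whose image is $\loc\langle P\rangle$. The kernel $\cD_L=P^\perp$ of $j$ consists of the complexes whose cohomology modules are sums of copies of $L$. Every $X$ lies in a triangle
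\begin{equation}\label{Rec}
j_!jX\longrightarrow X\longrightarrow\lambda X\longrightarrow,
\end{equation}
where $\lambda$ is left adjoint to the inclusion of $\cD_L$. Since $\loc\langle P\rangle\subseteq L^\perp$, the twist fixes the objects of $\loc\langle P\rangle$, preserves $\cD_L$ and commutes with $\lambda$.

\begin{rem}\label{Top}
A nonzero bounded above object of $\cD_L$ maps nontrivially to a shift of $L$, through its top cohomology. Applying this to $\lambda X$, we see that every bounded above $X\in L^\perp$ lies in $\loc\langle P\rangle$. In particular $\per(A)\cap L^\perp=\thick\langle P\rangle$.
\end{rem}

\begin{lem}\label{Poly}
Let $k[u]$ be the graded algebra with $\deg u=-1$ and zero differential. There is an equivalence $\cD_L\simeq\cD(k[u])$ sending $\lambda A$ to $k[u]^d$ and $L$ to $k$. Moreover $TZ\cong Z[-1]$ for every compact object $Z$ of $\cD_L$.
\begin{proof}
The object $\lambda A$ is a compact generator of $\cD_L$, with cohomology in degrees $\leq0$, and $\End(\lambda A)^\op\cong H^0(\lambda A)=A/I$. So $\lambda A\cong Q^d$, where $H^0Q=L$ and $\Hom(Q,Z)\cong\Hom(L,H^0Z)$ for $Z\in\cD_L$.

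Let $Q'$ be the fibre of $Q\to L$. Then $\RHom(Q',L)\cong k[-1]$, so the top cohomology of $Q'$ is $H^{-1}Q'\cong L$. Choose a map $Q[1]\to Q'$ which is bijective on $H^{-1}$. It becomes invertible under $\RHom(-,L)$, so it is an isomorphism by Remark \ref{Top}. We obtain a triangle
\[Q[1]\xrightarrow{\ u\ }Q\longrightarrow L\longrightarrow.\]
The graded endomorphism algebra of $Q$ lies in degrees $\leq0$, and multiplication by $u$ on it is injective with cokernel $k$. So it equals $k[u]$. As this graded algebra is free, the dg endomorphism algebra of $Q$ is formal, and \cite{KelDG} gives the equivalence.

The indecomposable compact objects of $\cD(k[u])$ are the shifts of $k[u]$ and of the modules $k[u]/(u^m)$. They are distinguished by the graded vector space $\RHom(-,L)$. The autoequivalence $T[1]$ preserves this invariant because it fixes $L$.
\end{proof}
\end{lem}

Since $k[u]$ is graded hereditary, each object of $\cD(k[u])$ is isomorphic to its cohomology. We therefore regard objects of $\cD_L$ as graded $k[u]$-modules. Torsion modules lie in $\loc\langle L\rangle$. Let
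\[K\in\cD_L\quad\text{be the object corresponding to }k[u,u^{-1}].\]
It has cohomology $L$ in every degree, and $K\cong K[1]$. An object of $\cD_L$ lies in $L^\perp$ exactly when $u$ acts invertibly on it, that is, when it is a sum of copies of $K$. It follows that $K^*$ is the corresponding object for right modules.

\subsection{Detection on cohomology}
We write $X\sees Z$ if, for some $i$, there is a morphism $X\to Z[i]$ which is nonzero on cohomology. This relation is not invariant under the twist. We use it to find the power of $T$ adapted to a given smashing subcategory.

\begin{lem}\label{Ghost}
Let $X\in\cD(A)$ and $Y\in\cD(A^\op)$.
\begin{enumerate}
\item If $Z\in\cD_L$ and $\lambda X\sees Z$, then $T^nX\sees T^nZ$ for all $n\gg0$;
\item If $Z\in\{L,K\}$, $X\sees Z$ and $Y\sees Z^*$, then $Y\Lt X\neq0$;
\item If $TX\sees L$ holds and $X\sees L$ fails, then $t_1(H^\bullet X)\neq0$.
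\end{enumerate}
\begin{proof}
(1) After shifting, there are $f\colon X\to Z$ and $\alpha\colon A\to\lambda X$ with $\lambda(f)\alpha\neq0$. By (N2), the composite $A\to\lambda X\to j_!jX[1]$ factors through some $C'\in\thick\langle P\rangle$. Let $C$ be the fibre of $A\to C'$. Then $C\to A\to\lambda X$ lifts to a map $g\colon C\to X$. By construction $\lambda C\cong\lambda A$ and $\lambda(fg)\neq0$.

Twisting \eqref{Rec} gives a triangle $j_!jC\to T^nC\to T^n\lambda C\to$, and $T^n\lambda C\cong\lambda A[-n]$ by Lemma \ref{Poly}. The nonzero map $T^n\lambda(fg)\colon\lambda A[-n]\to T^nZ$ is nonzero on $H^n$, by adjunction. Since $j_!jC$ is bounded above, the map $H^n(T^nC)\to H^n(T^n\lambda C)$ is surjective for $n\gg0$. Then $T^n(fg)$ is nonzero on $H^n$, and so is $T^nf$.

\noindent(2) Dualizing, we get a map from $Z$ to a shift of $Y^*$ which is nonzero on cohomology. Since $L$ is concentrated in degree zero and $K\cong K[1]$, we can choose maps $X[i]\to Z\to Y^*[m]$ which are both nonzero on $H^0$. As $H^0Z$ is simple, their composite is nonzero. Thus $(Y\Lt X)^*\cong\RHom(X,Y^*)\neq0$.

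\noindent(3) After shifting $X$, there is a nonzero composite $A\to TX\to L$. Applying $T^{-1}$ gives a nonzero composite $I\to X\to L[1]$. The first map factors through $\tau^{\leq0}X$. The second is zero on cohomology, so it vanishes on $\tau^{\leq-1}X$. Its restriction to $\tau^{\leq0}X$ therefore factors through a nonzero element of $\Ext^1(H^0X,L)\cong t_1(H^0X)^*$.
\end{proof}
\end{lem}

\begin{cor}\label{Detect}
Let $X\in\cD(A)$.
\begin{enumerate}
\item If $X\notin L^\perp$ and $L\notin\thick\langle X\rangle$, then $T^nX\sees L$ for all $n\gg0$;
\item If $X\in L^\perp$ and $\lambda X\neq0$, then $X\sees K$.
\end{enumerate}
\begin{proof}
(1) By Lemma \ref{Ghost} (1), it is enough to show that the graded module $\lambda X$ is not $u$-divisible. Suppose that it is. Since $\lambda X\notin L^\perp$, it then has a direct summand $Z$ which is a shift of $k[u,u^{-1}]/k[u]$. We have $Z\in\loc\langle L\rangle$ and $j_!jX\in L^\perp$, so the inclusion $Z\to\lambda X$ lifts to $X$. Hence $Z$ is a summand of $X$. But the cone of $u$ on $Z$ is a shift of $L$, a contradiction.

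\noindent(2) Here $\lambda X$ is a nonzero sum of copies of $K$. Apply Lemma \ref{Ghost} (1), noting that $T$ fixes both $X$ and $K$.
\end{proof}
\end{cor}

\section{Smashing subcategories in dimension two}\label{Dim2}
\subsection{The contraction}
The algebra $\bar A$ can have infinite global dimension. Nevertheless, Proposition \ref{Crit} applies to all of its smashing subcategories, for the following reason.

\begin{prop}\label{Flat}
Let $\bar Y\in\cD(\bar A^\op)$ and $\bar X\in\cD(\bar A)$ satisfy $\bar Y\Lt_{\bar A}\bar X=0$. Then $H^\bullet\bar Y$ or $H^\bullet\bar X$ has flat dimension at most one.
\begin{proof}
Put $X=j_!\bar X$ and $Y=\bar Y\Lt_{\bar A}P^\vee$. Then $Y\Lt X=0$, because $P^\vee\otimes P\cong\bar A$. By \eqref{Tor1}, Lemma \ref{Mukai} (2) and symmetry, we may assume that $\varepsilon_M$ is injective for $M=H^\bullet X$.

For any $X'\in\loc\langle P\rangle$ we have $L^*\Lt X'=0$. So \eqref{Kun} gives $t_1(H^\bullet X')=0$, and its differential is a natural isomorphism $\delta\colon t_2(H^{i+1}X')\to t_0(H^iX')$. We obtain a natural operator
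\[v=\delta^{-1}\varepsilon\colon t_2(H^iX')\longrightarrow t_2(H^{i+1}X').\]
We claim that $v$ is locally nilpotent on $t_2(M)$. An element of $t_2(H^iX)$ is a map $\phi\colon L\to H^iX$. Let $C$ be a finite projective presentation of $L$, placed in degrees $i-1$ and $i$. Then $\phi$ is induced by a morphism $C\to X$, which by (N2) factors through some $C'\in\thick\langle P\rangle$. So $\phi$ comes from $t_2(H^iC')$. As $C'$ is bounded and $v$ raises degree, a power of $v$ kills $\phi$.

On the other hand, $v$ is injective on $t_2(M)$. Hence $t_2(M)=0$, and then $t_0(M)=0$ because $\delta$ is bijective. Thus $M$ has flat dimension at most one over $A$, and $M\in L^\perp$. By Remark \ref{Top} we have $M\cong j_!jM$. For a right $\bar A$-module $\bar N$, the right $A$-module $N=\bar N\otimes_{\bar A}P^\vee$ satisfies $N\Lt P\cong\bar N$. Therefore $\bar N\Lt_{\bar A}jM\cong N\Lt M$, and $H^\bullet\bar X=jM$ has flat dimension at most one.
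\end{proof}
\end{prop}

The next result says that finitely generated $\bar A$-modules are proxy-small in the sense of \cite{DGI}.

\begin{prop}\label{Proxy}
For every $\bar M\in\mods(\bar A)$ there is $C\in\per(\bar A)$ with $\loc\langle\bar M\rangle=\loc\langle C\rangle$.
\begin{proof}
The module $M=P\otimes_{\bar A}\bar M$ is finitely generated, and $jM\cong\bar M$. By Lemma \ref{Poly} there is an isomorphism $\lambda M\cong T^2\lambda M[2]$. The obstruction to lifting the composite $M\to\lambda M\cong T^2\lambda M[2]$ to $T^2M[2]$ lies in $\Hom(M,j_!\bar M[3])$. This group vanishes, since $M$ has projective dimension at most two and $j_!\bar M$ lies in degrees $\leq0$.

We get a map $\theta\colon M\to T^2M[2]$ with $\lambda\theta$ invertible. Its cone is perfect and lies in $\loc\langle P\rangle$, hence in $\thick\langle P\rangle$. Since $jT\cong j$ by \eqref{Twist}, the map $j\theta\colon\bar M\to\bar M[2]$ has a perfect cone. Now apply Lemma \ref{Cone}.
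\end{proof}
\end{prop}

\begin{thm}\label{Contr}
The telescope conjecture holds for $\bar A$, and $\cV\mapsto\cD^b_\cV\cap\per(\bar A)$ is a lattice isomorphism $\mathrm{Wide}(\bar A)\to\mathrm{Thick}(\bar A)$.
\begin{proof}
By Propositions \ref{Flat} and \ref{Crit}, each smashing subcategory has the form $\loc\langle\cV\rangle$ with $\cV$ wide. By Proposition \ref{Proxy}, each subcategory of this form is compactly generated. By Lemma \ref{WideLem}, it determines $\cV$, and its perfect objects are those of $\cD^b_\cV$. We conclude by (N1).
\end{proof}
\end{thm}

\subsection{The dichotomy}
We return to $A$. The shape of a smashing subcategory $\cS\subseteq\cD(A)$ depends on whether $\cS^\perp$ contains $K$.

\begin{prop}\label{Split}
Suppose that $\cS$ is smashing and $K\in\cS^\perp$. Then $\cS$ equals $j_!\bar\cS$ or $j_!\bar\cS\oplus\loc\langle L\rangle$, for a smashing subcategory $\bar\cS$ of $\cD(\bar A)$.
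\begin{proof}
Let $X\in\cS$. Then $\RHom(\lambda X,K)=0$, so $\lambda X$ is a torsion module and lies in $\loc\langle L\rangle$. The subcategories $\loc\langle P\rangle$ and $\loc\langle L\rangle$ are orthogonal in both directions. So \eqref{Rec} splits, and
\[\cS=(\cS\cap\loc\langle P\rangle)\oplus(\cS\cap\loc\langle L\rangle).\]
The second summand is $0$ or $\loc\langle L\rangle$, because the cone of $u$ on a nonzero torsion module is a nonzero sum of shifts of $k$. By orthogonality, the right adjoint $G\Lt-$ of the inclusion of $\cS$ sends $\loc\langle P\rangle$ into the first summand. It preserves coproducts, so that summand is smashing in $\loc\langle P\rangle\simeq\cD(\bar A)$.
\end{proof}
\end{prop}

\begin{prop}\label{Untwist}
Suppose that $\cS$ is smashing and $K\notin\cS^\perp$. Then $T^n\cS=\loc\langle\cW\rangle$ for some $n\in\bZ$ and $\cW\in\mathrm{Wide}(A)$ such that $\Ext^1(\cW,L)\neq0$ and either $L\in\cW$ or $\Hom(\cW,L)=0$.
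\begin{proof}
First note that $L\notin\cS^\perp$. Otherwise $\cS^\perp$, being closed under products, would contain $k[u]$, which is the homotopy limit of its truncations. Being closed under coproducts, it would then contain $K$.

Let $G$ and $B$ be as in \eqref{GB}. In steps (i) and (ii) we find $n\in\bZ$ and $X\in T^n\cS$ with $t_1(H^\bullet X)\neq0$.

\noindent(i) \textit{The case $L\notin\cS$.} Let
\[J=\{m\in\bZ\mid X\sees L\text{ for some }X\in T^m\cS\}.\]
Some object of $\cS$ lies outside $L^\perp$, so $J$ is nonempty by Corollary \ref{Detect} (1).

Now regard $B$ as a complex of right modules. We have $B\Lt L\neq0$, that is, $B\notin(L^*)^\perp$. Also $L^*\notin\thick\langle B\rangle$, because $B\Lt\cS=0$ while $L^*\Lt\cS\neq0$. The same corollary gives $T^mB\sees L^*$ for all $m\gg0$. Since $T^mB\Lt T^{-m}\cS=0$ by \eqref{Pair}, Lemma \ref{Ghost} (2) shows that $J$ is bounded below.

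Put $n=\min J-1$. By Lemma \ref{Ghost} (3), some $X\in T^n\cS$ has $t_1(H^\bullet X)\neq0$. As $n\notin J$, no module in $T^n\cS$ has a nonzero map to $L$.

\noindent(ii) \textit{The case $L\in\cS$.} Here $T\cS=\cS$ by \eqref{Twist}, and $B\in L^\perp$ as a complex of left modules. We first show that $\lambda B=0$.

Regard $G$ as a complex of right modules, and take a triangle $Y'\to G\to Y\to$ with $Y'\in\loc\langle L^*\rangle$ and $Y\in(L^*)^\perp$. Both $B$ and $K$ are killed by $L^*\Lt-$. Hence
\[Y\Lt B\cong G\Lt B=0\quad\text{and}\quad Y\Lt K\cong G\Lt K\neq0.\]
Since $P^\vee\Lt K=0$, the second formula gives $\lambda Y\neq0$. So $Y\sees K^*$ by Corollary \ref{Detect} (2). If $\lambda B$ were nonzero, we would have $B\sees K$ for the same reason. By Lemma \ref{Ghost} (2), this contradicts the first formula.

Thus $B\in\loc\langle P\rangle$, and so $B\Lt I\in\loc\langle P\rangle$. Put $X'=G\Lt I\in\cS$. The map $X'\to I$ becomes invertible under $\lambda$, so every map from $X'$ to a shift of $L$ factors through $I$. As $\Hom(I,L)=0$, the relation $X'\sees L$ fails. On the other hand, $\lambda X'\cong T^{-1}\lambda A\cong\lambda A[1]\sees L$, so $T^mX'\sees L$ for $m\gg0$ by Lemma \ref{Ghost} (1). By Lemma \ref{Ghost} (3), some $X=T^mX'\in\cS$ has $t_1(H^\bullet X)\neq0$. We take $n=0$.

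\noindent(iii) \textit{Conclusion.} Let $B_n$ be the dg algebra of the smashing subcategory $T^n\cS$. By \eqref{Tor1} and Lemma \ref{Mukai} (1), applied to $B_n\Lt X=0$, the right module $H^\bullet B_n$ has flat dimension at most one. Proposition \ref{Crit} gives $T^n\cS=\loc\langle\cW\rangle$ for $\cW=T^n\cS\cap\mods(A)$. Each $H^iX$ is a directed union of modules in $\cW$, so $t_1(\cW)\neq0$, that is, $\Ext^1(\cW,L)\neq0$. Finally, $\Hom(\cW,L)=0$ in case (i) and $L\in\cW$ in case (ii).
\end{proof}
\end{prop}

\begin{thm}\label{Dim2Thm}
Let $A$ be hereditary away from $L$. Then the telescope conjecture holds for $A$. Moreover, each thick subcategory of $\per(A)$ occurs exactly once in the following list, where $\cW\in\mathrm{Wide}(A)$:
\begin{itemize}
\item[(a)] $\cD^b_\cW$, where $L\in\cW$ and $\Ext^1(\cW,L)\neq0$;
\item[(b)] $T^n\cD^b_\cW$, where $n\in\bZ$, $\Hom(\cW,L)=0$ and $\Ext^1(\cW,L)\neq0$;
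\item[(c)] $\cD^b_\cW\cap L^\perp$ and $(\cD^b_\cW\cap L^\perp)\oplus\thick\langle L\rangle$, where $L\in\cW$.
\end{itemize}
\begin{proof}
Finitely generated $A$-modules are perfect. So the conjecture follows from Propositions \ref{Split} and \ref{Untwist} and Theorem \ref{Contr}.

\noindent\textit{The list is complete.} By Lemma \ref{WideLem}, the subcategories in Proposition \ref{Untwist} give (a) and (b). The functor $j$ identifies $\mods(\bar A)$ with the quotient of $\mods(A)$ by the Serre subcategory of finite sums of copies of $L$. Hence $\cV\mapsto\cW=j^{-1}\cV$ is a bijection from $\mathrm{Wide}(\bar A)$ to the wide subcategories containing $L$. By Remark \ref{Top},
\[j_!(\cD^b_\cV\cap\per(\bar A))=\cD^b_\cW\cap L^\perp.\]
So the subcategories in Proposition \ref{Split} give (c).

\noindent\textit{There are no repetitions.} Within (a) this is clear, and within (c) it follows from Theorem \ref{Contr}. A subcategory in (c) is stable under $T$, and all its objects satisfy $t_1(H^\bullet X)=0$ by \eqref{Tor1}. So it is not in (a) or (b). The subcategories in (a) contain $L$, and those in (b) do not.

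It remains to exclude $T^m\cD^b_\cW=\cD^b_{\cW'}$ with $m>0$ and $\cW,\cW'$ as in (b). Choose $M\in\cW$ with $t_1(M)\neq0$. Since $t_0(M)=0$, the triangle \eqref{Twist} shows that $TM$ is a module mapping onto $L$. By the same triangle, if $H^iX$ is the top cohomology of a bounded complex $X$ and maps onto $L$, then the top cohomology of $TX$ is $H^{i+1}(TX)\cong L\otimes_kt_0(H^iX)\neq0$. By induction, a cohomology module of $T^mM$ maps onto $L$. This contradicts $\Hom(\cW',L)=0$.
\end{proof}
\end{thm}

\section{Main results}\label{MainRes}
From now on $k$ has characteristic zero.

\subsection{Reduction to the fibres}
In this subsection $U$ is any flat algebra over the polynomial ring $k[c]$, and $R$ is a commutative noetherian $k$-algebra. Put $Z=R[c]$ and $U_R=R\otimes_kU$. For $\p\in\Spec Z$, let $U(\p)=\kappa(\p)\otimes_{k[c]}U$ be the fibre of $U_R$. We regard complexes over $U(\p)$ as complexes over $U_R$ by restriction.

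We use the local-to-global method of \cite{NeeTC} and \cite{AS}. Every localizing subcategory of $\cD(U_R)$ is stable under $M\Lt_Z-$ for $M\in\cD(Z)$. The residue fields generate $\cD(Z)$ as a localizing subcategory \cite[Theorem 2.8]{NeeTC}, and so
\begin{equation}\label{LTG}
\loc\langle X\rangle=\loc\langle\kappa(\p)\Lt_ZX\mid\p\in\Spec Z\rangle\qquad\text{for all }X\in\cD(U_R).
\end{equation}

\begin{lem}\label{Lift}
For every $E\in\per(U(\p))$ there is $C\in\per(U_R)$ such that $\loc\langle C_\p\rangle=\loc\langle E\rangle$ in $\cD(U_R)$, and $\kappa(\q)\Lt_ZC=0$ whenever $\q\not\supseteq\p$.
\begin{proof}
Let $O$ be the localization of $R$ at $\p\cap R$, and let $F$ be its residue field. The local ring $F[c]_\p$ is regular with residue field $\kappa(\p)$, so $E$ is perfect over $(U_F)_\p$. By (N3) there is $E'\in\per(U_F)$ with $E'_\p\cong E\oplus E[1]$.

By Cohen's theorem, the completion $\hat O$ has a coefficient field $F\subseteq\hat O$ containing $k$. The functor
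\[\Phi=-\otimes_FE'\colon\cD(\hat O)\longrightarrow\cD(\hat O\otimes_kU)\longrightarrow\cD(U_O)\]
is exact, preserves coproducts, and sends $F$ to $E'$. Let $N$ be the Koszul complex on generators of the maximal ideal of $O$, and put $\hat N=\hat O\otimes_ON$ and $C'=\Phi(\hat N)$. We have $\loc\langle\hat N\rangle=\loc\langle F\rangle$ in $\cD(\hat O)$, so $\loc\langle C'\rangle=\loc\langle E'\rangle$. Moreover $C'\in\thick\langle\hat N\otimes_kU\rangle$, and $N\to\hat N$ is a quasi-isomorphism. So $C'$ is perfect over $U_O$.

By (N3) there is $C''\in\per(U_R)$ with $O\otimes_RC''\cong C'\oplus C'[1]$. Then $\loc\langle C''_\p\rangle=\loc\langle E\rangle$. Let $C$ be the tensor product of $C''$ with the Koszul complex on generators of $\p$. Tensoring $E$ with this Koszul complex gives a finite sum of shifts of $E$, so $C$ has both properties.
\end{proof}
\end{lem}

\begin{prop}\label{Fibre}
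If the telescope conjecture holds for $U(\p)$ for every $\p\in\Spec Z$, then it holds for $U_R$.
\begin{proof}
Let $\cS\subseteq\cD(U_R)$ be smashing, and put $\cS_0=\loc\langle\cS\cap\per(U_R)\rangle$. Let $\ell$ and $\ell_0$ be the localization functors onto $\cS^\perp$ and $\cS_0^\perp$. They commute with $M\Lt_Z-$, since their kernels and images are localizing.

Choose the dg $Z$-algebra $B$ of $\cS$ to be K-flat over $Z$. The base change $U(\p)\to\kappa(\p)\otimes_ZB$ defines a smashing subcategory $\cS(\p)$ of $\cD(U(\p))$. It consists of the complexes which lie in $\cS$ after restriction. By \eqref{LTG}, it is enough to prove $\cS(\p)\subseteq\cS_0$ for all $\p$. By noetherian induction we may assume this for all $\q\supsetneq\p$. Then \eqref{LTG} gives:
\begin{itemize}
\item[($\star$)] If $X\in\cS$ and $\kappa(\q)\Lt_ZX=0$ unless $\q\supsetneq\p$, then $X\in\cS_0$.
\end{itemize}

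By hypothesis, $\cS(\p)$ is generated by perfect complexes. Let $E$ be one of them, and choose $C$ as in Lemma \ref{Lift}. We must show that $C_\p\in\cS_0$. There is a triangle
\[X\longrightarrow\ell_0C\longrightarrow\ell C\xrightarrow{\ w\ }X[1]\qquad\text{with }X\in\cS\cap\cS_0^\perp.\]
Since $C$ is compact and $C_\p\in\cS$, we have $\End(\ell C)_\p\cong\Hom(C,\ell(C_\p))=0$. So some $f\in Z\setminus\p$ acts as zero on $\ell C$. The cone of $f$ on $X$ has nonzero fibres only at primes containing $\p$ and $f$. By ($\star$) it lies in $\cS_0\cap\cS_0^\perp=0$. Thus $f$ acts invertibly on $X$, and $fw=0$ forces $w=0$.

So $X$ is a summand of $\ell_0C$, and is compact in $\cS_0^\perp$. By (N3), $X\oplus X[1]\cong\ell_0C'$ for a perfect complex $C'$. Then $\ell C'=0$, so $C'\in\cS_0$ and $X=0$. Therefore $\ell_0(C_\p)\cong\ell(C_\p)=0$.
\end{proof}
\end{prop}

\subsection{Telescope conjecture and Thick subcategories}
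Now let $U$ be $U(\fsl_2)$ or $U_q(\fsl_2)$, with $q\in k^\times$ not a root of unity, and let $c$ be its Casimir element. Then $U$ is free over $k[c]$.

\begin{thm}\label{Main}
The telescope conjecture holds for $R\otimes_kU$, for every commutative noetherian $k$-algebra $R$. It also holds for $U_\gamma$, for every $\gamma\in k$.
\begin{proof}
Let $k[c]\to\kappa$ be a homomorphism to a field. By Proposition \ref{GWA}, the noetherian $\kappa$-algebra $\kappa\otimes_{k[c]}U$ is hereditary, or hereditary away from a simple module, or a contraction of such an algebra. The conjecture holds for it by \cite{KS}, Theorem \ref{Dim2Thm} and Theorem \ref{Contr}, respectively. This covers $U_\gamma$, and Proposition \ref{Fibre} gives the rest.
\end{proof}
\end{thm}

For $\cT\in\mathrm{Thick}(U)$ and $\p\in\Spec k[c]$, the \textit{fibre} $\cT(\p)\in\mathrm{Thick}(U(\p))$ is the thick subcategory generated by $\kappa(\p)\Lt_{k[c]}\cT$.

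\begin{thm}\label{Class}
Let $k$ be algebraically closed and $\gamma\in k$.
\begin{enumerate}
\item If $U_\gamma$ has no finite-dimensional simple module, then $\cW\mapsto\cD^b_\cW\cap\per(U_\gamma)$ is a lattice isomorphism $\mathrm{Wide}(U_\gamma)\to\mathrm{Thick}(U_\gamma)$;
\item Otherwise $U_\gamma$ has a unique such module $L$, and $\mathrm{Thick}(U_\gamma)$ is given by the list in Theorem \ref{Dim2Thm};
\item The map $\cT\mapsto(\cT(\p))_\p$ is injective on $\mathrm{Thick}(U)$. It identifies the subcategories with zero generic fibre with $\prod_{\gamma\in k}\mathrm{Thick}(U_\gamma)$.
\end{enumerate}
\begin{proof}
Parts (1) and (2) follow from Proposition \ref{GWA}, together with \cite{Bru} in the hereditary case and Theorems \ref{Contr} and \ref{Dim2Thm} in the other two.

\noindent(3) Let $C\in\per(U)$ satisfy $\kappa(\p)\Lt_{k[c]}C\in\cT(\p)$ for all $\p$. Then $C\in\loc\langle\cT\rangle$ by \eqref{LTG}, so $C\in\cT$ by (N1). Thus the map reflects inclusions, and is injective.

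Given $\cT_\gamma\in\mathrm{Thick}(U_\gamma)$ for all $\gamma$, let $\cT\subseteq\per(U)$ be generated by the restrictions of their objects. The restriction of $E\in\cT_\gamma$ has zero fibre at every $\p\neq(c-\gamma)$. The complex of bimodules $U_\gamma\Lt_UU_\gamma$ has cohomology $U_\gamma$ in degrees $-1$ and $0$, and none elsewhere. So there is a triangle
\[E[1]\longrightarrow U_\gamma\Lt_UE\longrightarrow E\longrightarrow E[2]\]
in $\cD(U_\gamma)$. By Lemma \ref{Cone} and (N1), the objects $U_\gamma\Lt_UE$ and $E$ generate the same thick subcategory. Hence the fibre of $\cT$ at $(c-\gamma)$ is $\cT_\gamma$.
\end{proof}
\end{thm}

\begin{exmp}
Let $A$ be the central reduction of $U(\fsl_2)$ which acts on the trivial module $L$. Let $M$ be the simple Verma module of highest weight $-2$, and let $\cW$ be the wide subcategory it generates. Then $\Hom(\cW,L)=0$, and the dual Verma module of highest weight $0$ shows that $\Ext^1(M,L)\neq0$. So the subcategories $\thick\langle T^nM\rangle$, for $n\in\bZ$, are pairwise distinct and do not contain $L$. For $n\geq2$, the top cohomology of $T^nM$ is a sum of copies of $L$. Thus smashing subcategories of $\cD(A)$ need not be closed under taking cohomology, and the twist cannot be dropped from Proposition \ref{Untwist}.
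\end{exmp}

\appendix
\section{Central reductions as generalized Weyl algebras}\label{App}
Here we verify the ring-theoretic facts used in Section \ref{MainRes}. They are essentially known from \cite{Sta,Hod,Bav1,Bav2}. In particular, the computation of an endomorphism ring below is of the kind carried out in \cite{Hod}.

Let $\kappa$ be a field containing $k$. Let $D=\kappa[h]$ with $\sigma(h)=h-2$, or $D=\kappa[h^{\pm1}]$ with $\sigma(h)=q^{-2}h$. In both cases $\sigma$ has no finite orbit on the maximal ideals of $D$. For $0\neq a\in D$, the \textit{generalized Weyl algebra} $A(a)$ is generated over $D$ by $x$ and $y$, subject to
\[xb=\sigma(b)x,\qquad yb=\sigma^{-1}(b)y\quad(b\in D),\qquad yx=a,\qquad xy=\sigma(a).\]
It is a noetherian domain \cite{Bav1}, unchanged if $a$ is multiplied by a unit. Putting $y=ax^{-1}$ identifies it with the graded subring $\bigoplus_{n\geq0}Dx^n\oplus\bigoplus_{n>0}Dy^n$ of $\mathrm{Frac}(D)[x^{\pm1};\sigma]$. The powers of $x$ and the powers of $y$ form Ore sets, with localizations $A_x=D[x^{\pm1};\sigma]$ and $A_y=D[y^{\pm1};\sigma^{-1}]$.

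We use the following theorem of Bavula \cite{Bav2}; see also \cite[Theorem 4.4]{Hod} and \cite{Sta}. \textit{The global dimension of $A(a)$ is infinite if $a$ has a repeated prime factor. Otherwise it is two if two prime factors of $a$ lie in one $\sigma$-orbit, and one if not.} In particular $A_x\cong A_y\cong A(1)$ is hereditary.

With the usual generators $e,f,h$, or $e,f,h^{\pm1}$ in the quantum case, the Casimir element is
\[c=4fe+h^2+2h\qquad\text{or}\qquad c=fe+\frac{qh+q^{-1}h^{-1}}{(q-q^{-1})^2}.\]
Given $k[c]\to\kappa$, put $x=e$, $y=f$ and solve for $a=fe$. This gives $\kappa\otimes_{k[c]}U\cong A(a)$ with $\dim_\kappa D/(a)=2$.

\begin{prop}\label{GWA}
If $\dim_\kappa D/(a)=2$, then one of the following holds:
\begin{enumerate}
\item $A(a)$ is hereditary;
\item $A(a)$ has a unique finite-dimensional simple module $L$, and is hereditary away from $L$;
\item $A(a)$ is a contraction of an algebra as in (2).
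\end{enumerate}
Nonzero finite-dimensional modules exist only in case (2).
\begin{proof}
Write $A=A(a)$. If $A$ is not hereditary then, up to a unit, either $a=p\,\sigma^{-d}(p)$ with $d\geq1$, or $a=r^2$, where $p$ and $r$ are linear.

\noindent\textit{Finite-dimensional modules.} For a module $M$, let $M_0$ be the kernel of $M\to M_x\oplus M_y$. If $M$ is finite-dimensional then $M_0=M$, because $x$ and $y$ move the primary components over $D$ along infinite orbits.

Suppose that $M_0\neq0$. Then some nonzero $m\in M_0$ is killed by $x$, and hence by $a$. We may assume that $m$ is killed by a prime factor $p'$ of $a$. Let $n$ be minimal with $y^nm=0$. The nonzero element $y^{n-1}m$ is killed by $\sigma^{1-n}(p')$ and by $xy=\sigma(a)$. So $\sigma^{-n}(p')$ divides $a$. This forces $a=p\,\sigma^{-d}(p)$, $p'=p$ and $n=d$.

For such $a$, the module $L=A/(Ax+Ap+Ay^d)$ has basis $1,y,\dots,y^{d-1}$, on which $h$ acts with distinct eigenvalues. The argument just given shows that $L$ is simple, and that $L$ embeds in every $M$ with $M_0\neq0$. Clearly $\End(L)=\kappa$.

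\noindent\textit{The case $a=p\,\sigma^{-d}(p)$.} Condition (H1) holds by Bavula's theorem. If $\Hom(L,M)=0$, then $M$ embeds in $M_x\oplus M_y$, which has flat dimension at most one. Since $\Tor_2$ is left exact, (H3) follows.

Let $V$ be an extension of $L$ by $L$. Its $p$-primary component is two-dimensional, and is killed by $x$ and $y^d$. It is therefore killed by $a$, and so by $p$. A basis of it gives an isomorphism $L^2\to V$. Thus $\Ext^1(L,L)=0$.

The finitely generated right modules $\Ext^i(L,A)$ vanish after inverting $x$ or $y$. By the right-hand version of the above, they are finite sums of copies of $L^*$. Since $A$ is a domain, $\Hom(L,A)=0$. Comparing graded pieces gives $A_x\cap A_y=A$, so $y$ acts injectively on $A_x/A$. Hence $\Ext^1(L,A)\cong\Hom(L,A_x/A)=0$. Thus $\RHom(L,A)\cong(L^*)^m[-2]$, and $m=1$ because $\RHom(-,A)$ is a duality on perfect complexes. This proves (H2).

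\noindent\textit{The case $a=r^2$.} Put $p=\sigma(r)$ and $A'=A(pr)$. This algebra falls under the previous case, with $d=1$ and $I=(x,y,p)$. Let $P=A'x+A'p$. The element $y$ acts injectively on $A'/P$, so $P$ is projective by (H3).

We have $P=\bigoplus_mDg_m$, where $g_m=x^m$ for $m\geq1$ and $g_m=y^{-m}p$ for $m\leq0$. These elements satisfy $g_{m-1}=g_m\cdot b_mx^{-1}$, with
\[b_m=1\ \ (m\geq2),\qquad b_1=r,\qquad b_m=r^2\ \ (m\leq0).\]
The algebra $\End(P)^\op$ is the graded ring of those $z\in\mathrm{Frac}(D)[x^{\pm1};\sigma]$ with $Pz\subseteq P$. Its component of degree $n\geq0$ is $Dx^n$. Its component of degree $-n<0$ is
\[\bigcap_mD\,(b_mx^{-1})(b_{m-1}x^{-1})\cdots(b_{m-n+1}x^{-1})=D\,(r^2x^{-1})^n,\]
because every $b_m$ divides $r^2$. Hence $\End(P)^\op\cong A(r^2)$.

The trace ideal of $P$ contains $x$ and $p$. It also contains $py$ and $yp=ry$, and hence $y$. So it is $I$ or $A'$. It is not $A'$, since $A(r^2)$ has infinite global dimension and so is not Morita equivalent to $A'$. Thus $A(r^2)$ is a contraction of $A'$.
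\end{proof}
\end{prop}

\end{document}
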